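# A Separatrix Chaotic Layer Whose Maximal Width Does Not Vanish With The Perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a pendulum under a weak time-periodic perturbation of amplitude $h$, either an ac force or an oscillation of the suspension point. For a sinusoidal perturbation, Soskin et al. found that the depth to which the separatrix chaotic layer enters the well, maximized over the frequency, is of order $h\ln(1/h)$ or $h$. We prove that a single, arbitrarily weak overtone can raise this depth to order one. In the limit of a high overtone and a small amplitude we find the depth exactly, as a function of the scaled frequency. It is given by the inverse of a complete elliptic integral, does not depend on $h$, and is the same for both kinds of driving. It follows that, for a generic fixed $C^1$ waveform, the maximum over the frequency tends to the full depth of the well as $h\to0$. The proofs concern the original equations of motion and do not use the separatrix map.

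## 1 Introduction

A weak periodic perturbation turns a separatrix into a chaotic layer, and a basic question is how wide this layer can be. We study it for

$$H=H_0+h\,g(\omega_f t)\,W(q),\qquad H_0=\frac{p^2}{2}-\cos q, \tag{1}$$

where the waveform $g$ is $2\pi$-periodic. **Case I**, $W=-q$, is the ac-driven pendulum. **Case II**, $W=-\cos q$, is the pendulum with an oscillating suspension point. They are archetypes of the two types of system distinguished in [15, 16].

The separatrix energy is $1$ and the bottom of the well is at $-1$. As in [16], the layer is formed by the trajectories that visit the separatrix, and its width in the well is

$$\Delta E=1-\inf\{H_0(z(t)):\ t\in\mathbb R,\ z \text{ a trajectory of (1) that meets } H_0=1\}. \tag{2}$$

This is the quantity $\Delta E^{(-)}$ of [16]. Clearly $\Delta E\le2$. Earlier work falls into three groups.

### 1.1 Heuristic results

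Estimates based on the separatrix map [2, 19] give a width of order $h$ at $\omega_f\sim1$. With two driving frequencies, combination harmonics can dominate that map and widen the layer [18]. It is also known that slow modulation of a single resonance creates a chaotic band when its sidebands overlap [3].

### 1.2 Mathematical results

KAM theory bounds the width in terms of the separatrix splitting [12], and the adiabatic theory leads to $\Delta E\sim h$ [4]. Away from the separatrix, a slow smooth periodic drive leaves invariant curves [1]. Passage through resonances near a separatrix has been studied for most initial data over times inversely proportional to the rate of passage [10]. The width (2) instead involves all trajectories and all times.

### 1.3 The peaks of the width

For $g=\cos$, the function $\Delta E(\omega_f)$ has peaks caused by the absorption of resonances [13]. By matching the separatrix map to the resonance dynamics, Soskin et al. [15, 16] obtained their height:

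$$\Delta E_{\max}\simeq4\mathrm e\,h\ln(1/h)\quad\text{(I)},\qquad \Delta E_{\max}\simeq2(4\mathrm e+1)h\quad\text{(II)}. \tag{3}$$

Shevchenko [14] later tested the range of validity of this theory in case II. All these widths vanish with $h$. (The adiabatic divergence found in [17] concerns the part of the layer above the separatrix.) It was suggested in [16, Secs. 3.5, 4.3, 5] that a slow modulation or a second harmonic could enlarge chaotic regions further.

### 1.4 Results of the present paper

Let $u$ be a smooth non-constant $2\pi$-periodic function with $|u|\le1$. The main example is $u=\cos$. Add one weak overtone and scale the frequency as follows:

$$g(\tau)=u(\tau)+N^{-\sigma}\cos N\tau,\qquad \omega_f=\xi\,\frac{\ln N}{N},\qquad \sigma,\xi>0. \tag{4}$$

Let $K$ be the complete elliptic integral of the first kind, as a function of the modulus. Define $S(\xi)\in[0,2)$ by

$$K\Big(\sqrt{S/2}\Big)=\frac{3/2-\sigma}{\xi}\quad\text{for }\ \xi<\xi_0\equiv\frac{3-2\sigma}{\pi},\qquad S=0\quad\text{for }\ \xi\ge\xi_0. \tag{5}$$

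**Theorem 1.** *In both cases I and II, for any $\sigma,\xi,\epsilon>0$ there is $h_0=h_0(\sigma,\xi,\epsilon)>0$ with the following property. For every $u$ and every $h_1\in(0,h_0]$, the drive (4) gives*

$$|\Delta E-S(\xi)|\le\epsilon$$

*for all $h\in[h_1,h_0]$ and all sufficiently large integers $N$.*

Since $S(\xi)\to2$ as $\xi\to0$, the layer can reach almost to the bottom of the well, however small $h$ is.

The second theorem concerns the setting of (3): the waveform is fixed, the width is maximized over the frequency, and $h\to0$. Let $X_\alpha$ be the closure of the trigonometric polynomials in the Hölder space $C^\alpha$, with $X_1=C^1$.

**Theorem 2.** *Let $0\le\alpha<3/2$. In both cases I and II, for all $g$ in a dense $G_\delta$ subset of $X_\alpha$,*

$$\lim_{h\to0}\ \sup_{\omega_f}\Delta E=2 .$$

The value 2 cannot be exceeded. Thus the classification (3) does not extend to all continuously differentiable waveforms. Its validity for a pure sinusoid is not affected.

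Sec. 2 outlines the approach, Sec. 3 contains the proofs and a discussion, and Sec. 4 draws conclusions. Two auxiliary lemmas are proved in the Appendix, Sec. 5.

## 2 Basic ideas of the approach

Put

$$\nu=\omega_f,\qquad \tau=\nu t,\qquad \omega=N\nu=\xi\ln N,\qquad \mu=hN^{-\sigma},\qquad s=hu(\tau).$$

Then

$$H=H_s+\mu W(q)\cos\omega t,\qquad H_s=H_0+sW. \tag{6}$$

We call $H_s$ with constant $s$ the *frozen* system and denote its eigenfrequency by $\Omega$. There are three ideas.

1. The overtone creates resonances $k\Omega=\omega$, spaced by $O(1/\omega)$ in action. They are far too narrow to overlap. However, the slow term moves each of them over an interval whose length does not shrink with $N$. For large $N$, every action is therefore crossed by many resonances.

2. The strength of these resonances is set by the half-width of the strip of complex time in which the unperturbed motion is analytic. For $E\le1$ this half-width is

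$$\rho(E)=\int_0^\infty\frac{dy}{\sqrt{2(E+\cosh y)}}=K\Big(\sqrt{(1-E)/2}\Big). \tag{7}$$

   It grows from $\pi/2$ at the separatrix to infinity at the bottom of the well. For $E>1$ we define $\rho$ by the integral.

3. There is no need to follow a chaotic trajectory. If none crossed a given energy range, Birkhoff's theorem would provide an invariant graph there. One trajectory on this graph with conjugate points gives a contradiction, and we find such a trajectory at a single resonance crossing.

The criterion in item 3 is that of converse KAM theory [6, 7]. The destruction of invariant curves by a high harmonic of small Hölder norm appears in [5]. Our upper bound on $\Delta E$ extends Arnold's argument [1] to motion that repeatedly crosses resonances.

## 3 The layer for a drive with a weak overtone

### 3.1 Rough estimates

This subsection is heuristic, ignores logarithms, and is not used in the proofs.

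A resonance at energy $E$ has amplitude $\kappa\sim\mu e^{-\omega\rho(E)}\sim N^{-\sigma-\xi\rho(E)}$. A rapid crossing lasts a time $\nu^{-1/2}$ and changes the action by $\kappa\nu^{-1/2}$. By the next crossing, a time $1/\nu$ later, this has shifted the phase by $\kappa\nu^{-3/2}$.

Chaos is therefore expected for $\kappa\gg\nu^{3/2}$, which is the sideband overlap condition of modulated resonances (cf. [3]). Since $\nu\sim1/N$, the boundary should lie at

$$\sigma+\xi\rho(E)=3/2,$$

and this is Eq. (5).

### 3.2 Resonance Hamiltonian and related quantities

The frozen well around the origin is filled by periodic orbits with actions $0<I<I_{\rm sep}(s)$. Let $E(I,s)$ be their energy and $\Omega=\partial_IE=2\pi/T$ their frequency. Let $\psi$ be the angle variable, counted from the left turning point, and write $W=\sum_kW_k(I,s)e^{ik\psi}$. We also use canonical polar coordinates,

$$q=\sqrt{2J}\cos\varphi,\qquad p=-\sqrt{2J}\sin\varphi .$$

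In the next two lemmas, $E_0\in(-1,1)$ and a small $\eta>0$ are given, and $h_0$ is sufficiently small in terms of them. The frozen orbits considered are those with $|s|\le h_0$, $I<I_{\rm sep}(s)$ and $E>E_0$.

**Lemma 1.** *On these orbits $\dot\varphi>0$. For $h\le h_0$, the Hamiltonian (6) can be changed outside a neighbourhood of $\{E_0\le H_0\le1,\ |q|\le\pi\}$ and extended to the cylinder $(\varphi,J)\in\mathbb T\times\mathbb R$ so that its period map is a finite composition of area-preserving twist maps, all twisting in the same direction.*

**Lemma 2.**

*(a) $\partial_I\Omega\ne0$, and $I_{\rm sep}(s)$ has no local minimum.*

*(b) The functions $q,p$ of $(I,\psi,s)$ are analytic for $|{\rm Im}\,\psi|\le\Omega\,(\rho(E)-\eta)$.*

*(c) There are analytic functions $\tilde\rho(I,s)$ and $a(I,s)$, with $|\tilde\rho-\rho(E)|<\eta$, such that*

$$W_k=\frac4k\,e^{-k\Omega\tilde\rho}\,\big(\sin k\Omega a+o(1)\big)\quad\text{(I)},\qquad |W_k|=\frac{2k\Omega^2}{(1+s)\sinh k\Omega\tilde\rho}\quad\text{(II, $k$ even)}. \tag{8}$$

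*Here $o(1)$ refers to $k\to\infty$ and is locally uniform.*

*(d) For each $I$ there is an open dense set of $s$ on which $\partial_s\Omega\ne0$ and, in case I, $2\partial_sa/\partial_sT\notin\mathbb Z$.*

We now remove the non-resonant terms. Exponentially accurate averaging normally needs a growing number of steps [9]. Here $\mu$, $\nu$ and $e^{-\omega}$ are all powers of $N$ up to logarithms, so a fixed number of steps suffices.

Let $B$ be a compact rectangle in $(I,\tau)$, or the product of an interval of $I$ with the $\tau$-circle. Suppose that $q,p$ are analytic for $|{\rm Im}\,\psi|\le b$ near $B$, and that $b\ge r\Omega$ on $B$ for some $r>0$. Let $\chi$ be an even smooth cutoff, equal to 1 near 0 and supported in $|x|\le\frac13\min_B\Omega$. Put

$$\lambda=\mu e^{-r\omega}=hN^{-\sigma-\xi r}.$$

**Lemma 3.** *Over $B$ there is a canonical change of $(I,\psi)$, periodic in $t$ with period $2\pi/\nu$ and $O(\mu+\nu)$-close to the identity, after which*

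$$H=\bar E(I,\tau)+{\rm Re}\sum_kZ_k(I,\tau)\,e^{i(k\psi-\omega t)}+R. \tag{9}$$

*Here $Z_k$ vanishes unless $k\Omega-\omega\in{\rm supp}\,\chi$, and*

$$\bar E=E+O(\mu+\nu),\qquad Z_k=\mu\chi(k\Omega-\omega)W_k+O((\mu+\nu)\lambda)=O(\lambda),\qquad R=O(\lambda^2). \tag{10}$$

*All estimates hold with any fixed number of derivatives in $(I,\psi)$. Those for $\bar E$ and $Z_k$ also hold with derivatives in $\tau$.*

*Proof.* In the frozen action-angle variables, $H=E+\nu Q+\mu W\cos\omega t$, where $\partial_\psi Q=\pm s'(\tau)(q_\psi p_s-p_\psi q_s)$. Thus $Q$ is analytic in the same strip as $q$ and $p$.

Consider sums $G=\sum G_{km}(I,\tau)e^{i(k\psi-m\omega t)}$ with finitely many $m$. Require every derivative of $G_{km}$ to be $O((1+|k|)^{-n}e^{-b|k|})$ for every $n$, uniformly in $\omega$. This class contains $Q$ and $W\cos\omega t$, and it is closed under products and under $\partial_I,\partial_\psi,\partial_\tau$.

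With $x=k\Omega-m\omega$, define

$$G^{\rm res}_{km}=\chi(x)G_{km},\qquad \mathcal S_{km}=\frac{1-\chi(x)}{ix}\,G_{km}.$$

Both multipliers have bounded derivatives in $x$, and differentiating $x$ costs only a factor $k$. So $G^{\rm res}$ and $\mathcal S$ belong to the class. They satisfy

$$(\Omega\partial_\psi+\partial_t)\mathcal S=G-G^{\rm res},$$

where $\partial_t$ is taken at fixed $\tau$.

The Lie transformation generated by $\mu^j\nu^l\mathcal S$ therefore replaces a term $\mu^j\nu^lG$ by $\mu^j\nu^lG^{\rm res}$. The terms it creates, including the one containing $\nu\partial_\tau\mathcal S$, have higher total degree in $(\mu,\nu)$ and coefficients in the class. The coefficient of $\mu^j\nu^l$ always contains only harmonics with $|m|\le j$. We repeat this step up to a fixed degree $n$ with $(\mu+\nu)^{n+1}=O(\lambda^2)$ and put the Taylor remainders into $R$.

A resonant term with $m=0$ has $k=0$ and contributes to $\bar E$. For $m\ne0$, resonance implies $e^{-b|k|}=O(e^{-|m|r\omega})$. Hence the terms with $|m|\ge2$ are $O(\lambda^2)$, and those with $|m|=1$ are as stated in (10). ∎

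We write $\bar\Omega=\partial_I\bar E$. The symbol $O^*(X)$ denotes a quantity bounded by $X$ times a power of $\ln N$.

### 3.3 Invariant curves below the boundary

We prove that $\Delta E\le S+\epsilon$.

Take $E_2>-1$ with $1-S-\epsilon/2<E_2<1-S$. Then $\sigma+\xi\rho(E_2)>3/2$, so we may choose $0<r<\rho(E_2)$ with $\sigma+\xi r>3/2$. Let $\mathcal I$ be a short interval around the unperturbed action at energy $E_2$. For small $h_0$, Lemma 2(b) allows us to apply Lemma 3 on $\mathcal I\times\mathbb T$. For some $\delta>0$ and large $N$,

$$\lambda\le\nu^{3/2+\delta}. \tag{11}$$

**Choice of the action.** Put $d_k(\tau)=k\bar\Omega(c,\tau)-\omega$. Only $O(\omega)$ values of $k$ occur in (9), and all are of order $\omega$. We claim that $c$ can be chosen in the middle half of $\mathcal I$ so that

$$|d_k(\tau)|+|d_k'(\tau)|\ge\omega^{-4}\quad\text{for all these $k$ and all }\tau. \tag{12}$$

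Divide the circle into $O(\omega^2)$ arcs of length at most $\omega^{-2}$. Since $d_k''=O(\omega)$, a failure of (12) on an arc forces $d_k=O(\omega^{-3})$ at its midpoint. Since $|\partial_cd_k|\ge{\rm const}\cdot\omega$, this confines $c$ to an interval of length $O(\omega^{-4})$. Summing over the arcs and over $k$ excludes a set of measure $O(1/\omega)$, which proves the claim.

By (12), the zeros of each $d_k$ are at least ${\rm const}\cdot\omega^{-5}$ apart. Moreover, any point with $|d_k|\le\omega^{-10}$ lies within $4\omega^4|d_k|$ of a zero. There are thus $O^*(1)$ zeros in all. If $\ell(\tau)$ is the smaller of 1 and the distance to the nearest of them, then $1/d_k=O^*(1/\ell)$.

**The period map.** Introduce $z=(y,\tilde\psi)$, with $|y|\le2$, by

$$I=c+\nu y,\qquad \psi=\tilde\psi+\frac1\nu\int_0^\tau\bar\Omega(c+\nu y,\tau')\,d\tau' .$$

The last term differs from its value at $y=0$ by a function bounded with all its derivatives. In the time $\tau$, the new Hamiltonian is $\nu^{-2}(H-\bar E)$. Hence

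$$\frac{dz}{d\tau}=\frac{\lambda}{\nu^2}\,{\rm Re}\sum_kX_k(z,\tau)\,e^{i\Phi_k(\tau)/\nu}+O^*\Big(\frac{\lambda^2}{\nu^2}\Big),\qquad \Phi_k'=d_k, \tag{13}$$

where the $X_k$ and their derivatives are $O^*(1)$.

The set $\{\ell\le\nu^{1/2}\}$ has length $O^*(\nu^{1/2})$. The integral over it of the modulus of the right side of (13) is $O^*(\lambda\nu^{-3/2})=O^*(\nu^\delta)$.

On each remaining interval we substitute

$$\tilde z=z-\frac\lambda\nu\,{\rm Re}\sum_k\frac{X_k\,e^{i\Phi_k/\nu}}{i\,d_k}.$$

The shift is $O^*(\lambda/\nu\ell)=O^*(\nu^\delta)$, and

$$\frac{d\tilde z}{d\tau}=O^*\Big(\frac{\lambda}{\nu\ell^2}+\frac{\lambda^2}{\nu^3\ell}\Big).$$

The integral of this bound is $O^*(\lambda\nu^{-3/2}+\lambda^2\nu^{-3})=O^*(\nu^\delta)$.

The same estimates hold for any fixed number of $z$-derivatives. Composing the $O^*(1)$ pieces, we obtain the period map

$$(y,\psi)\mapsto(y,\ \psi+A_0+A_1y)+o(1),\qquad A_1=\int_0^{2\pi}\partial_I\bar\Omega(c,\tau)\,d\tau, \tag{14}$$

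with an error that is small in every $C^n$ norm. By Lemma 2(a), $|A_1|$ is bounded away from zero and infinity. The map is exact symplectic, so every closed curve around the annulus meets its image.

Moser's theorem [8] states that such a map has an invariant curve around the annulus $|y|\le1$ if the error is small enough in a certain $C^n$ norm. The required smallness depends only on the bounds for $|A_1|$.

At all times the resulting curve lies within $o(1)$ of the frozen orbit $I=c$. If $\mathcal I$ and $h_0$ are small, then $E_2-\epsilon/2<H_0<1$ on it. No trajectory coming from the separatrix can cross it, and so $\Delta E\le S+\epsilon$. The estimates are uniform for $h\in[h_1,h_0]$.

### 3.4 Absence of barriers above the boundary

We now prove that $\Delta E\ge S-\epsilon$. We may assume $S>0$. Fix $E_1<1$ with $1-S<E_1\le1-S+\epsilon$, and choose $\delta>0$ with

$$40\delta<\min\{\sigma,\ 1,\ 3/2-\sigma-\xi\rho(E_1)\}. \tag{15}$$

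Take $h_0$ from Lemmas 1 and 2, with $E_0<E_1$ and $\eta\le\delta/4\xi$. Reduce it so that $E_1-\pi h_0>E_0$ and $\xi\rho(E_1-\pi h_0)\le\xi\rho(E_1)+\delta$.

Suppose that $\Delta E<1-E_1$ along a sequence $N\to\infty$, with amplitudes $h=h_N\to h_\infty\in[h_1,h_0]$. We derive a contradiction, passing to subsequences when needed.

#### 3.4.1 An invariant graph

Let $G_t$ be the set of positions at time $t$ of all trajectories that ever visit $\{H_0<E_1,\ |q|<\pi\}$. This set is open, connected, periodic in $t$ and carried by the flow. By assumption it lies inside the unperturbed separatrix.

Let $O_t$ be the unbounded component of the complement of $\overline{G_t}$. Let $D_t$ be the component of the complement of $\overline{O_t}$ that contains $G_t$. Then $D_t$ is a topological disc equal to the interior of its closure. It too is periodic and carried by the flow. Its boundary $\Gamma_t$ lies in $\{E_1\le H_0\le1,\ |q|\le\pi\}$.

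We use Birkhoff's theorem in the following form [5, Chap. I; 7]. Consider a finite composition of area-preserving twist maps of the cylinder that preserve the orientation and the ends and twist in the same direction. Suppose that an invariant open set is homeomorphic to the cylinder, equals the interior of its closure, contains a lower half-cylinder and is bounded above. Then its boundary is a Lipschitz graph.

By Lemma 1, each $\Gamma_t$ is therefore a Lipschitz graph over $\varphi$. The flow preserves the cyclic order of its points. It also preserves the enclosed area, which we denote by $2\pi c_N$. We may assume that $c_N\to c$.

#### 3.4.2 Location of the graph

Let $\tau_N\to\tau$ and $s=h_\infty u(\tau)$. Trajectories starting at time $\tau_N/\nu$ converge to those of $H_s$ on bounded time intervals.

Take any two limit points of the curves $\Gamma_{\tau_N/\nu}$ along a common subsequence. Their frozen orbits stay in $|q|\le\pi$ forever, so they lie in the closed frozen well. Their lifted angles $\varphi$ remain within $2\pi$ of each other. Hence they have the same frequency $\Omega$, with $\Omega=0$ on the frozen separatrix. By Lemma 2(a) they have the same action.

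Thus the curves approach a single level curve of $H_s$, and conservation of area shows that its action is $c$. In particular, $c\le I_{\rm sep}(s)$ throughout the range of $h_\infty u$. Since $I_{\rm sep}$ has no local minimum, the inequality is strict in the interior of that range. This allows us to work at a fixed distance from the frozen separatrix.

Choose $\tau_0$ with $u'(\tau_0)\ne0$ such that $s_0=h_\infty u(\tau_0)$ lies in the set of Lemma 2(d) for $I=c$. From now on $\tau$ is close to $\tau_0$, so that $I=c+o(1)$ uniformly on $\Gamma_t$.

At any point of $\Gamma_t$, let $\mathbf v=(v_\psi,v_I)$ be a limit of normalized chords drawn towards increasing $\varphi$. Since order is preserved, the image of $\mathbf v$ under the linearized flow satisfies $d\varphi\ge0$ at all times.

In the frozen action-angle variables, $H=E+O(\mu+\nu)$ in $C^2$. The images of $\mathbf v$ after the times $\pm\omega^2$ are therefore

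$$(v_\psi\pm\omega^2\,\partial_I\Omega\,v_I,\ v_I)+O^*(\mu+\nu)\,|\mathbf v| .$$

By Lemma 1, $\partial\varphi/\partial\psi$ is bounded below by a positive constant here, while $\partial\varphi/\partial I$ is bounded. Applying $d\varphi\ge0$ to both images gives

$$v_\psi>0,\qquad |v_I|\le C\omega^{-2}v_\psi,\qquad\text{and hence}\qquad I=c_N+O(\omega^{-2})\ \text{ on }\Gamma_t. \tag{16}$$

The last estimate follows by integrating the slope along the Lipschitz curve. All of (16) remains true in the variables of Lemma 3.

#### 3.4.3 Choice of a resonance and of a trajectory

Put $\gamma=\sigma+\xi\rho(E(c,s_0))$. By (15), $40\delta<\gamma<3/2-39\delta$. Apply Lemma 3 on a small rectangle about $(c,\tau_0)$, with $r=\rho(E(c,s_0))-2\eta$. Then $\lambda\le N^{-\gamma+\delta}$.

Consider two consecutive integers $k$ nearest to $\omega/\Omega(c_N,s(\tau_0))$. For each of them, the equation $k\Omega(c_N,s(\tau_k))=\omega$ has a solution $\tau_k=\tau_0+O(1/\omega)$.

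In case II we take the even one. In case I, the two values of $\omega T$ differ by $2\pi$, so the two values of $\omega a$ differ by $2\pi\,\partial_sa/\partial_sT+o(1)$. By Lemma 2(d), this stays away from the multiples of $\pi$. We can therefore take a value of $k$ for which $|\sin\omega a|$ is bounded below.

Let $I_k(\tau)$ solve $k\bar\Omega(I,\tau)=\omega$ for $|\tau-\tau_k|\le\omega^{-3/2}$. Along this curve $k\Omega a$ changes by $o(1)$. Equations (8) and (10) then give

$$|Z_k|\ge N^{-\gamma-\delta}. \tag{17}$$

Follow the point with action $I_k(\tau)$ whose angle $\psi$ is chosen continuously so that

$$\partial_I\bar\Omega\;Z_k\,e^{i(k\psi-\omega t)}\ \text{ is real and negative}.$$

The slope of $I_k$ is bounded away from zero, and $I_k(\tau_k)=c_N+O(\mu+\nu)$. By (16), the point is on opposite sides of $\Gamma_t$ at the two ends of the interval. So it lies on $\Gamma_t$ at some instant.

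We consider the trajectory through the point at that instant and mark initial values by an asterisk. From here on, $t$ is counted from that instant. Put

$$\Omega'_*=(\partial_I\bar\Omega)_*,\qquad \kappa=k^2|\Omega_*'Z_{k*}|,\qquad \beta=k\nu\,(\partial_\tau\bar\Omega)_* .$$

For large $N$,

$$|\beta|=N^{-1+o(1)},\qquad N^{-\gamma-\delta}\le\kappa\le N^{-\gamma+2\delta},\qquad \lambda\le N^{2\delta}\kappa .$$

We may assume that one of the following holds, and we define a time scale $L$ accordingly.

- *Slow crossing:* $\beta/\kappa\to F$ with $F$ finite. Put $L=\kappa^{-1/2}$.
- *Fast crossing:* $|\beta|/\kappa\to\infty$. Put $L=|\beta|^{1/2}/\kappa$.

In both cases the bounds on $\gamma$ give $\nu L\le N^{-10\delta}$ and $\kappa L\le N^{-10\delta}$. This is where $\gamma<3/2$ is needed. Consequently

$$(\nu+\lambda)L=O(N^{-8\delta}). \tag{18}$$

Along the trajectory define

$$x=k(\psi-\psi_*)-\omega t,\qquad w=k\bar\Omega(I,\tau)-\omega,\qquad \zeta=\kappa\,Z_k(I,\tau)/Z_{k*}.$$

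On any interval $|t|\le{\rm const}\cdot L$, the total variation of $(I,\tau)$ is $O(N^{-7\delta})$ by (18). Thus only the $k$-th resonance is present in (9), and the total variation of $\zeta$ is $o(\kappa)$. The equations of motion give

$$\dot x=w+O^*(\lambda),\qquad \dot w=\beta\,(1+o(1))-\kappa\,(\sin x+o(1)),\qquad x(0)=w(0)=0. \tag{19}$$

#### 3.4.4 Conjugate points

By (16), the variational equation has a solution with $v_\psi>0$ throughout such an interval. The function $U=\Omega_*'v_I/v_\psi$ is therefore finite, and it obeys

$$\dot U=-\Omega_*'H_{\psi\psi}-2H_{I\psi}U-\frac{H_{II}}{\Omega_*'}\,U^2 .$$

Here

$$\Omega'_*H_{\psi\psi}={\rm Re}(\zeta e^{ix})+O(\lambda^2),\qquad H_{I\psi}=o(1/L),\qquad H_{II}/\Omega_*'=1+o(1).$$

Let $\Xi$ be any fixed Lipschitz function of compact support. Multiply the equation for $U$ by $\Xi(t/L)^2$, integrate by parts, and complete the square in $U\Xi$. Since $\lambda L\to0$, we obtain

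$$L\int{\rm Re}(\zeta e^{ix})\,\Xi(t/L)^2\,dt\ \le\ \int\Xi'(\theta)^2\,d\theta+o(1). \tag{20}$$

We show that (20) fails in both cases.

**Fast crossing.** By (19), $w$ is monotonic and $w=\beta t\,(1+o(1))$. The function $x-\int_0^tw\,dt'$ has total variation $o(1)$.

Fix $A>0$. For $|t|\le A|\beta|^{-1/2}$ we have $x=\beta t^2/2+o(1)$ and $t/L\to0$. This range contributes

$$\Xi(0)^2\int_{-A}^A\cos(\theta^2/2)\,d\theta+o(1)$$

to the left side of (20). On the rest of the support, one integration by parts against the phase $\int w\,dt$ bounds the contribution by $O(L\kappa/A|\beta|^{1/2})=O(1/A)$.

Letting $N\to\infty$ and then $A\to\infty$ gives

$$\sqrt\pi\,\Xi(0)^2\le\int\Xi'^2\,d\theta .$$

For $\Xi=\max(1-|\theta|/2,\,0)$ this reads $\sqrt\pi\le1$, which is false.

**Slow crossing.** In the time $\theta=t/L$, the function $x$ converges to the even solution of

$$x''=F-\sin x,\qquad x(0)=x'(0)=0 .$$

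Changing the sign of $x$ if necessary, we take $F\ge0$. Inequality (20) becomes

$$\int(\Xi'^2-\Xi^2\cos x)\,d\theta\ge0 .$$

By Sturm's theory, this fails for some $\Xi$ if the equation $Y''+Y\cos x=0$ has a non-trivial solution with two zeros. For $F=0$ we take $Y=\cos\theta$.

For $F>0$, put $V(x)=Fx+\cos x-1=x'^2/2$. As long as $\theta>0$ and $x$ is increasing, define

$$Y=x'\left[(2Fx)^{-1/2}-F\int_0^x\Big\{(2V(\bar x))^{-3/2}-(2F\bar x)^{-3/2}\Big\}\,d\bar x\right]. \tag{21}$$

The function $x'$ solves the linear equation, and the $\theta$-derivative of the square bracket is $-F/x'^2$. By reduction of order, $Y$ is also a solution. As $\theta\to0$ we have $Y=1+O(\theta^2)$, so $Y$ is the even solution.

Since $V(x)\le Fx$, the integrand in (21) is non-negative, and it is not identically zero. If $V$ has a first positive zero, the integral diverges there. If not, $x\to\infty$ and the first term in the bracket tends to zero. In either event the bracket becomes negative. Hence $Y$ vanishes at two points $\pm\theta_1$, and (20) fails again.

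This contradiction completes the proof of Theorem 1. ∎

### 3.5 The maximal width for a fixed waveform

We deduce Theorem 2. Fix $\sigma\in(\alpha,3/2)$. For each $n\ge1$, choose $\xi_n$ with $S(\xi_n)>2-1/n$, and put $h^{(n)}=h_0(\sigma,\xi_n,1/n)$. For $j\ge2$, let $\mathcal G_{n,j}$ be the set of non-zero $g\in X_\alpha$ such that

$$\sup_{\omega_f}\Delta E>2-\frac2n\qquad\text{whenever}\qquad \frac{h^{(n)}}j\le h\,\|g\|_\infty\le\frac{h^{(n)}}2 .$$

For given $h$ and $g$, this inequality is witnessed by a finite piece of a trajectory with one end on the separatrix. It therefore persists under small changes of $h$ and $g$. The interval of $h$ is compact, so $\mathcal G_{n,j}$ is open.

Write any non-constant trigonometric polynomial as $Mu$ with $\|u\|_\infty=1$. By Theorem 1, the waveform $M(u+N^{-\sigma}\cos N\tau)$ belongs to $\mathcal G_{n,j}$ for large $N$. Its $C^\alpha$ distance from $Mu$ is $O(N^{\alpha-\sigma})$. So $\mathcal G_{n,j}$ is dense.

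By Baire's theorem, $\bigcap_{n,j}\mathcal G_{n,j}$ is a dense $G_\delta$ set. Every $g$ in it has the stated limit. ∎

### 3.6 Discussion

1. For $\sigma<3/2$, the standard expansions of $K$ give

$$S\simeq8\Big(\frac{\xi_0}{\xi}-1\Big)\quad(\xi\uparrow\xi_0),\qquad 2-S\simeq32\,e^{-\pi\xi_0/\xi}\quad(\xi\to0).$$

   The limiting shape is continuous and monotonic, unlike the peaks found for a sinusoid.

2. The exponent $3/2$ is sharp for the family (4), since $S\equiv0$ for $\sigma\ge3/2$. We do not prove that Theorem 2 fails for $\alpha\ge3/2$.

3. The order of limits matters: $N\to\infty$ comes before $h\to0$, and the proof gives no explicit threshold for $N$. Heuristically, the slow term shifts $\Omega$ by about $h^2$ in case I and $h$ in case II. The mechanism should thus need $\ln N\gtrsim h^{-2}$ or $h^{-1}$ respectively. For small $h$ the relevant frequencies are extremely low.

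4. The theorems determine which energies are connected to the separatrix. They do not estimate the transport time or the area of stability islands. The case $\sigma=0$ and other potentials are not covered.

## 4 Conclusions

For the archetypal systems of both types in [16], we have obtained:

1. The exact limiting width (5) of the layer under a drive with one weak high overtone, with matching upper and lower bounds.

2. A proof that, for a generic $C^1$ waveform, the maximal width tends to the whole depth of the well as $h\to0$, in contrast to the values $h\ln(1/h)$ and $h$ for a sinusoid.

## 5 Appendix

### 5.1 The twist property: Lemma 1

On a frozen orbit, $2J\dot\varphi=p^2+q\,\partial_qH_s$. In case II this is positive. In case I, the term $q(\sin q-s)$ is positive in the well except between $0$ and $\arcsin s$. There $p^2$ dominates, because $E>E_0$ and $s$ is small.

In polar coordinates,

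$$H_0=J\sin^2\varphi+\mathcal U(J\cos^2\varphi),\qquad \mathcal U(z)=-\cos\sqrt{2z}.$$

We have $\mathcal U'=\sin q/q$, so $\mathcal U''<0$ on $[0,8]$. Extend $\mathcal U$ from this interval to $\mathbb R$, keeping $\mathcal U''<0$ and keeping $\mathcal U'$ and $z\,\mathcal U''$ bounded. This defines a complete flow on the cylinder, with

$$\partial_J^2H_0=O\big((1+|J|)^{-1}\big),\qquad \partial_J\partial_\varphi H_0=O(1),\qquad \partial_\varphi^2H_0=O(1+|J|).$$

A variation starting from $(v_\varphi,v_J)=(0,1)$ therefore keeps $v_J>0$ for a uniform time $2t_0$. Meanwhile

$$\dot v_\varphi=\partial_J\partial_\varphi H_0\;v_\varphi+\mathcal U''\cos^4\varphi\;v_J .$$

The zeros of $\cos\varphi$ are isolated in time, because $\dot\varphi=1$ at them. Hence $v_\varphi<0$ for $0<t\le2t_0$.

Now multiply $W$ by a cutoff that equals 1 near the annulus of Lemma 1 and has compact support in $0<J<8$. By compactness, the strict twist for durations in $[t_0,2t_0]$ survives any sufficiently small forcing. Every longer time interval splits into such pieces. ∎

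### 5.2 The frozen system: Lemma 2(a), (b)

Along a frozen orbit, consider the sector spanned by $\partial_J$ and the negative of the phase velocity. Since $\dot\varphi>0$, it is the sector $\{d\varphi\le0,\ dI\ge0\}$. Each twist map of Sec. 5.1, with constant forcing $s$, maps it into the corresponding sector at the image point and sends $\partial_J$ into $\{d\varphi<0\}$. The monodromy of the orbit is therefore not the identity. This means that $\partial_I\Omega\ne0$.

In case II, $I_{\rm sep}=(8/\pi)\sqrt{1+s}$. In case I, $I_{\rm sep}$ is even in $s$. For $s>0$, the value of $p^2/2$ on the separatrix at fixed $q$ has $s$-derivative $q-q_{\rm saddle}<0$. So $I_{\rm sep}$ decreases strictly with $|s|$, and it tends to zero as $|s|\to1$. This proves (a).

For $s=0$ we have $p=2m\,{\rm cn}(t,m)$, with modulus $m=\sqrt{(1+E)/2}$. This function is analytic for $|{\rm Im}\,t|<\rho(E)$. The same is true of the separatrix solutions and of the saddles.

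The initial points in $\{E_0\le H_0\le1,\ |q|\le\pi\}$, together with the imaginary times of modulus at most $\rho(H_0)-\eta/2$, thus form a compact subset of the domain of the complex flow. That domain is open in the initial point, the time and $s$. This proves (b). ∎

### 5.3 The Fourier coefficients: Lemma 2(c), (d)

In case II the frozen system is a rescaled pendulum. Formula (8) is the Fourier series of ${\rm sn}^2$ [11, §22.11], with $\tilde\rho=\rho(E/(1+s))/\sqrt{1+s}$.

In case I, put $P(q)=2(E+\cos q+sq)$ and let $q_\pm$ be the turning points. Define $t(q)=\int_{q_-}^qP^{-1/2}dq$. Integration by parts gives

$$W_k=\frac1{\pi k}\,{\rm Im}\int_{q_-}^{q_+}e^{ik\Omega t(q)}\,dq. \tag{22}$$

For small $s$, the function $P$ has four simple zeros in $[-2\pi,2\pi]$. It has none in the half-strip above this segment. Indeed, $P(x+iy)$ is real there only on the curves $\sin x=sy/\sinh y$. The curve near $x=j\pi$, $|j|\le2$, starts from a real critical point at which $P$ has the sign $(-1)^j$. Along it $P$ is monotonic, because $P'$ has only real zeros, and $P$ tends to $(-1)^j\infty$.

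Hence $t(q)$ continues analytically to the half-strip. As ${\rm Im}\,q\to\infty$ it tends uniformly to a limit $t_\infty$. With principal square roots, put

$$\Lambda_j(y)=\int_y^\infty\big[2(E+2\pi js+\cosh y'+isy')\big]^{-1/2}dy',\qquad j=0,\pm1 .$$

Passing above two simple zeros changes the sign of $\sqrt P$. Therefore

$$t_\infty=t(0)+i\Lambda_0(0),\qquad t(\pm2\pi+iy)=t_\infty+i\Lambda_{\pm1}(y).$$

Define $a+i\tilde\rho=t_\infty$. Both $a$ and $\tilde\rho$ are analytic, and comparison with (7) gives $|\tilde\rho-\rho(E)|<\eta$ for small $s$.

Now extend the integral in (22) to $[-2\pi,2\pi]$. Under the two potential barriers, ${\rm Re}\,t$ equals $0$ or $T/2$. The integrand is real there and contributes nothing to the imaginary part. In the neighbouring wells, ${\rm Im}\,t=\tilde\rho+{\rm Re}\,\Lambda_{\pm1}(0)>\tilde\rho$, so their contribution is $o(e^{-k\Omega\tilde\rho})$.

By Cauchy's theorem the extended integral equals

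$$e^{ik\Omega t_\infty}\Big[4\pi+i\int_0^\infty\big(e^{-k\Omega\Lambda_{-1}}-e^{-k\Omega\Lambda_1}\big)\,dy\Big].$$

We have ${\rm Re}\,\Lambda_{\pm1}\ge{\rm const}\cdot e^{-y/2}$ and $\Lambda_1-\Lambda_{-1}=O(e^{-3y/2})$. The last integral is thus $O(k^{-2})$, which proves (c).

At fixed $I$, the period $T$ is analytic in $s$ and diverges as $s$ approaches a value with $I_{\rm sep}(s)=I$. So the zeros of $\partial_sT$ are isolated in both cases.

In case I, the symmetry $(q,s)\to(-q,-s)$ shows that $T$ is even in $s$ and that

$$a(I,s)+a(I,-s)=T/2 .$$

The meromorphic function $f=2\partial_sa/\partial_sT$ therefore satisfies $f(s)+f(-s)=1$. If $f$ were integer-valued on an interval, it would be one constant integer for all $s$, which this identity excludes. This proves (d). ∎
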